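\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ini}{in}

\begin{document}
\begin{center}
\LARGE On the exponents in the defining equations of projective toric varieties
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Sturmfels' conjecture that the ideal of a projective toric variety
of degree $e$ is generated in degree at most $e$. The conjecture itself is not
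settled here. We show that it holds for one variable at a time: no variable
occurs in a minimal binomial generator with exponent greater than $e$. Our
bound is in fact finer, and it is attained for every variable of every toric
hypersurface. We also show that each initial ideal of a toric ideal contains
the product of its minimal primes raised to their multiplicities, and we
establish a theorem of Brian\c con-Skoda type with exponent $e$.
\end{abstract}

\medbreak\noindent
Toric ideals, Initial ideals, Triangulations

\section{Introduction}

Eisenbud and Goto \cite{eg} conjectured that the regularity of a
non-degenerate homogeneous prime ideal of multiplicity $e$ and height $c$
over an algebraically closed field is at most $e-c+1$. McCullough and Peeva
\cite{mp} disproved this, but the case of toric ideals remains open. So does
the weaker conjecture of Sturmfels \cite[Section 4]{stu2} that a homogeneous
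toric ideal of multiplicity $e$ is generated in degree at most $e$.

The principal known results are the following.
\begin{itemize}
\item
The Eisenbud-Goto bound holds for curves \cite{glp}, for toric ideals of
height two \cite{ps}, and for some classes of simplicial toric varieties
\cite{hh,hs,ggg}.
\item
Every homogeneous toric ideal is generated in degree at most $ce$
\cite[Section 4]{stu2}. Caviglia and Hilmer \cite{ch} recently bounded its
regularity by $e^e(e-1)$.
\end{itemize}

The factor $c$ arises when a relation is written as a real combination of $c$
circuits, and this argument produces the same factor if one asks only for the
exponent of a single variable. Our aim is to remove the factor for exponents,
with no assumption on the dimension, the singularities or the depth. For the
total degree we reach the conjectured bound only in special cases.

Let the toric ideal be defined by lattice points $a_1,\ldots,a_n$. Then $e$
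is the normalized volume of their convex hull. Let $e_j\leq e$ be the volume
of the convex hull that remains when $a_j$ is omitted.

In Section \ref{sec product}, we show that an initial ideal contains the
product of its minimal primes raised to their multiplicities. These
multiplicities are volumes of simplices, by a theorem of Kapranov, Sturmfels
and Zelevinsky \cite{ksz}. The point is that embedded primes require no
further factor. The statement has the form of Brownawell's product version of
the Nullstellensatz \cite{bro}. If there is only one minimal prime, our proof
becomes the classical pigeonhole argument on partial sums in a finite abelian
group, which is familiar from Gomory's work on integer programming
\cite{gom}; compare also the bound on reduction numbers in \cite{hs}.

In Section \ref{sec bs}, we apply the argument to a triangulation with apex
$a_j$ and obtain a theorem of Brian\c con-Skoda type. Huneke \cite{hun} proved
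in great generality that a uniform exponent exists. For the ideal generated
by a variable in a toric ring, we show that the multiplicity is such an
exponent.

Section \ref{sec gen} treats minimal generators. We show that the exponent of
$x_j$ in a minimal binomial generator is at most $e_j$, and we give two
conditions under which the total degree is at most $e$.

\section{Preliminaries}

Throughout, $k$ is a field and $\NN$ is the set of non-negative integers. We
refer to \cite{stu} for toric ideals and triangulations.

Our notation is as follows.
\begin{itemize}
\item
$a_1,\ldots,a_n$ are distinct vectors generating $\ZZ^d$, where $d\geq2$, and
$\deg$ is a linear form on $\RR^d$ with $\deg a_i=1$ for every $i$.
\item
For $u\in\NN^n$, we put $Au=\sum u_ia_i$ and $|u|=\sum u_i$. We also regard
$u$ as a multiset of indices. Inequalities between vectors are componentwise.
\item
$S=\sum\NN a_i$, $C=\sum\RR_{\geq0}a_i$ and $P=\conv\{a_1,\ldots,a_n\}$.
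\item
$I$ is the kernel of the map from $k[x_1,\ldots,x_n]$ onto $R=k[S]$ sending
$x_i$ to the monomial of degree $a_i$. We put $\mm=(x_1,\ldots,x_n)$, and
$\overline R=k[C\cap\ZZ^d]$ is the normalization of $R$.
\item
For a polytope $Q\subseteq P$, $\Vol Q$ is $d!$ times the Lebesgue measure of
$\conv(Q\cup\{0\})$ in $\RR^d$. We put
\[
e=\Vol P,\qquad e_j=\Vol\conv\{a_i\mid i\neq j\}.
\]
\item
A triangulation means a triangulation of $P$ whose vertices are among the
$a_i$. We identify it with the set $T$ of its maximal simplices, regarded as
$d$-element sets of indices. For $\sigma\in T$, we put
$C_\sigma=\sum_{i\in\sigma}\RR_{\geq0}a_i$. The volume $\Vol\sigma$ is the
index of $\sum_{i\in\sigma}\ZZ a_i$ in $\ZZ^d$.
\item
For a facet $F$ of $P$, $h_F$ is the linear form on $\RR^d$ such that
$h_F(p)=\Vol\conv(F\cup\{p\})$ for $p\in P$. It is non-negative on $C$, and
its zero set in $P$ is $F$.
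\end{itemize}

We need the following facts.

\begin{fact}[{\cite[Theorem 4.16]{stu}}]
The multiplicity of $R$ is $e$.
\end{fact}

\begin{definition}
A vector $w\in\RR^n$ is \emph{compatible} with a triangulation $T$ if, for
every $\sigma\in T$, the linear form $\varphi_\sigma$ defined by
$\varphi_\sigma(a_i)=w_i$ for $i\in\sigma$ satisfies
$\varphi_\sigma(a_i)\leq w_i$ for all $i$. In this case we put
\[
J_\sigma=\{i\mid\varphi_\sigma(a_i)<w_i\}.
\]
\end{definition}

\begin{fact}[{\cite[Proposition 1.11, Theorems 8.3 and 8.8]{stu}}]
\label{fact ini}
For every monomial order $\prec$, there are a triangulation $T$ and a
compatible vector $w$ such that $\ini_w(I)=\ini_\prec(I)$ and $J_\sigma$ is
the complement of $\sigma$ for every $\sigma\in T$. The minimal primes of
$\ini_\prec(I)$ are the ideals $\pp_\sigma=(x_i\mid i\notin\sigma)$ with
$\sigma\in T$, and the multiplicity of $\ini_\prec(I)$ along $\pp_\sigma$ is
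$\Vol\sigma$.
\end{fact}

\begin{fact}[{see \cite[Chapter 2]{bg}}]
\label{fact cond}
There is $\gamma\in S$ such that $\gamma+(C\cap\ZZ^d)\subseteq S$.
\end{fact}

\begin{fact}[Hall's marriage theorem]
\label{fact hall}
Let $T$ be a triangulation, let a set $J_\sigma$ of indices be given for each
$\sigma\in T$, and let $u\in\NN^n$. Suppose that
\begin{equation}\label{eq hall}
\sum_{i\in J(U)}u_i\geq\sum_{\sigma\in U}\Vol\sigma,
\qquad\text{where }J(U)=\bigcup_{\sigma\in U}J_\sigma,
\end{equation}
for every non-empty $U\subseteq T$. Then there are $u^\sigma\in\NN^n$
supported in $J_\sigma$ such that $|u^\sigma|=\Vol\sigma$ and
$\sum_{\sigma\in T}u^\sigma\leq u$.
\end{fact}

This is the usual marriage theorem, applied to $\Vol\sigma$ copies of each
$\sigma$ and $u_i$ copies of each $i$.

\section{A product of primes contained in an initial ideal}
\label{sec product}

The following lemma is the basis of all our results.

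\begin{lemma}\label{lem walk}
Let $w$ be compatible with a triangulation $T$. For each $\sigma\in T$, let
$u^\sigma\in\NN^n$ be supported in $J_\sigma$ with $|u^\sigma|=\Vol\sigma$.
Then there are $u',u''\in\NN^n$ such that
\[
u'\leq\sum_{\sigma\in T}u^\sigma,\qquad Au'=Au'',\qquad w\cdot u''<w\cdot u'.
\]
In particular, $|u'|\leq e$.
\end{lemma}

\begin{proof}
Put $\varphi=\max_{\sigma\in T}\varphi_\sigma$. If
$y=\sum_{i\in\sigma}\lambda_ia_i$ with $\lambda_i\geq0$, then
\[
\varphi_\tau(y)\leq\sum_{i\in\sigma}\lambda_iw_i=\varphi_\sigma(y)
\]
for every $\tau\in T$. So $\varphi=\varphi_\sigma$ on $C_\sigma$.

Choose $\omega\in\RR^d$ so that $\omega+\ZZ^d$ meets none of the hyperplanes
spanned by $d-1$ of the $a_i$. Every point of $C\cap(\omega+\ZZ^d)$ then lies
in the interior of exactly one cone $C_\sigma$. Put
\[
B_\sigma=(\omega+\ZZ^d)\cap
\Big\{\sum_{i\in\sigma}\lambda_ia_i\Bigm| 0<\lambda_i<1\Big\}.
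\]
The sets $B_\sigma$ are disjoint, and $B_\sigma$ has exactly $\Vol\sigma$
elements. Let $B$ be their union.

Let $s\in B_\sigma$ and $i\in J_\sigma$. The point $s+a_i$ lies in the
interior of some $C_\tau$. Taking the integral parts of its coordinates, we
write
\[
s+a_i=s'+Av,\qquad s'\in B_\tau,
\]
with $v\in\NN^n$ supported in $\tau$. We claim that
\begin{equation}\label{eq step}
\varphi(s')+w\cdot v<\varphi(s)+w_i.
\end{equation}
The left-hand side equals $\varphi_\tau(s)+\varphi_\tau(a_i)$, and we have
$\varphi_\tau(s)\leq\varphi_\sigma(s)=\varphi(s)$ and
$\varphi_\tau(a_i)\leq w_i$. Suppose that equality holds in the first of these
two inequalities. Then the linear form $\varphi_\sigma-\varphi_\tau$ is
non-negative on $C_\sigma$ and vanishes at an interior point, so it is zero.
The second inequality is then strict, because $i\in J_\sigma$. This proves
\eqref{eq step}.

Now we construct a sequence $s_0,s_1,\ldots$ in $B$, starting from an
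arbitrary $s_0$. Suppose that $s_0,\ldots,s_t$ are distinct and that
$s_t\in B_\sigma$. At most $\Vol\sigma-1$ of $s_0,\ldots,s_{t-1}$ belong to
$B_\sigma$. So we can take an element $i_t$ of the multiset $u^\sigma$ that
has not been taken at an earlier visit to $B_\sigma$. Define $s_{t+1}$ and
$v_t$ as above, by
\[
s_t+a_{i_t}=s_{t+1}+Av_t.
\]
Since $B$ is finite, we reach a first index $q$ such that $s_q=s_p$ for some
$p<q$.

Let $u'$ be the multiset $\{i_p,\ldots,i_{q-1}\}$ and put
$u''=v_p+\cdots+v_{q-1}$. By construction, $u'\leq\sum u^\sigma$. Adding the
last displayed equations for $p\leq t<q$ gives $Au'=Au''$, and adding the
corresponding inequalities \eqref{eq step} gives $w\cdot u''<w\cdot u'$.
Finally, $|u'|\leq\sum_\sigma\Vol\sigma=e$.
\end{proof}

\begin{thm}\label{thm product}
Let $\prec$ be a monomial order and $T$ the corresponding triangulation. Then
\[
\prod_{\sigma\in T}\pp_\sigma^{\Vol\sigma}\subseteq\ini_\prec(I).
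\]
\end{thm}

\begin{proof}
Take $w$ as in Fact \ref{fact ini}. The product is generated by monomials
$x^u$ with $u=\sum u^\sigma$, where the $u^\sigma$ are as in Lemma
\ref{lem walk}. The lemma gives $u'\leq u$ and a binomial
$x^{u'}-x^{u''}\in I$ whose initial form with respect to $w$ is $x^{u'}$.
Hence $x^u\in\ini_w(I)=\ini_\prec(I)$.
\end{proof}

It follows that a standard monomial is concentrated on one face of the
triangulation, in the following sense.

\begin{cor}\label{cor standard}
If $x^u\notin\ini_\prec(I)$, then there is a face $G$ of $T$, possibly empty,
such that
\[
\sum_{i\notin G}u_i<\sum_{G\subseteq\sigma\in T}\Vol\sigma .
\]
\end{cor}

\begin{proof}
By Theorem \ref{thm product} and Fact \ref{fact hall}, the inequality
\eqref{eq hall} fails for some non-empty $U\subseteq T$. The set $J(U)$ is the
complement of $G=\bigcap_{\sigma\in U}\sigma$, and every member of $U$
contains $G$.
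\end{proof}

\begin{remark}
No exponent in Theorem \ref{thm product} can be lowered when $I$ is
principal, since the inclusion is then an equality. The analogous inclusion
is false for monomial ideals in general. The ideal $(x^2,xy)$ has multiplicity
one along its unique minimal prime $(x)$, but it does not contain $(x)$.
\end{remark}

\section{A theorem of Brian\c con-Skoda type}
\label{sec bs}

Fix an index $j$, and let $\mathcal F_j$ be the set of facets of $P$ that do
not contain $a_j$. Triangulate the boundary of $P$ using only vertices of $P$,
and take the cone with apex $a_j$ over each maximal simplex that lies in a
member of $\mathcal F_j$. We denote the resulting triangulation of $P$ by
$T_j$. For $\sigma\in T_j$, let $F(\sigma)\in\mathcal F_j$ be the facet
containing the base of $\sigma$. Then
\begin{equation}\label{eq slots}
\sum_{F(\sigma)=F}\Vol\sigma=h_F(a_j)\qquad\text{for }F\in\mathcal F_j.
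\end{equation}

\begin{lemma}\label{lem caps}
Let $\mathcal G$ be a set of facets of $P$ and put
$H=\sum_{F\in\mathcal G}h_F$. Then $H(a_i)\leq e$ for every $i$. If
$\mathcal G\subseteq\mathcal F_j$, then $H(a_i)\leq e_j$ for every $i\neq j$.
\end{lemma}

\begin{proof}
The pyramids $\conv(F\cup\{a_i\})$ with $F\in\mathcal G$ lie in $P$, have
disjoint interiors, and have total volume $H(a_i)$. If $F\in\mathcal F_j$ and
$i\neq j$, then such a pyramid is the convex hull of points $a_l$ with
$l\neq j$.
\end{proof}

\begin{prop}\label{prop insert}
Suppose that $e_j>0$. Let $u\in\NN^n$ satisfy $u_j=0$ and $Au-ta_j\in C$ for a
real number $t\geq e_j$. Then $|u|\geq te/e_j$, and there are
$u',u''\in\NN^n$ such that
\[
u'\leq u,\qquad |u'|\leq e,\qquad Au'=Au'',\qquad u''_j>0.
\]
\end{prop}

\begin{proof}
Put $w_j=-1$ and $w_i=0$ for $i\neq j$. For $\sigma\in T_j$, we have
\[
\varphi_\sigma=-h_{F(\sigma)}/h_{F(\sigma)}(a_j).
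\]
So $w$ is compatible with $T_j$, and
$J_\sigma=\{i\neq j\mid a_i\notin F(\sigma)\}$.

Let $U\subseteq T_j$ be non-empty, and let $H$ be the sum of the $h_F$ over
the distinct facets $F=F(\sigma)$ with $\sigma\in U$. If $i\neq j$ and
$i\notin J(U)$, then $H(a_i)=0$. Since $H$ is non-negative on $C$ and $u_j=0$,
Lemma \ref{lem caps} gives
\[
tH(a_j)\leq H(Au)=\sum_{i\in J(U)}u_iH(a_i)\leq e_j\sum_{i\in J(U)}u_i .
\]
By \eqref{eq slots}, $H(a_j)\geq\sum_{\sigma\in U}\Vol\sigma$. As $t\geq e_j$,
this proves \eqref{eq hall}. For $U=T_j$ we have $H(a_j)=e$, so the same
inequality gives $|u|\geq te/e_j$.

Fact \ref{fact hall} and Lemma \ref{lem walk} now provide $u'\leq u$ and $u''$
with $|u'|\leq e$, $Au'=Au''$ and
$-u''_j=w\cdot u''<w\cdot u'=0$.
\end{proof}

\begin{thm}\label{thm bs}
Let $y\in S$. If $y-ta_j\in C$ for a real number $t\geq\max\{e_j,1\}$, then
$y-a_j\in S$. Consequently,
\[
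R\cap x_j^{\,e+m-1}\overline R\subseteq x_j^{\,m}R
\qquad\text{for every }m\geq1.
\]
\end{thm}

\begin{proof}
Write $y=Au$. If $u_j>0$, there is nothing to prove, so assume that $u_j=0$.
If $e_j$ were zero, there would be a linear form vanishing at all $a_i$ with
$i\neq j$ and equal to $1$ at $a_j$. It would be non-negative on $C$ and
negative at $y-ta_j$, which is impossible. So $e_j>0$. With $u'$ and $u''$ as
in Proposition \ref{prop insert}, we have $y=A(u-u'+u'')$. Hence
$y-a_j\in S$.

The ideals in the last assertion are spanned by monomials. If $y\in S$ and
$y-(e+m-1)a_j\in C$, we may apply the first assertion $m$ times in succession.
This gives $y-ma_j\in S$.
\end{proof}

We also obtain an explicit element of the conductor.

\begin{cor}
If $a_j$ is in the relative interior of $P$, then
$x_j^{\,e-1}\overline R\subseteq R$.
\end{cor}

\begin{proof}
Let $y\in C\cap\ZZ^d$. Since $a_j$ is an interior point of $C$, Fact
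\ref{fact cond} shows that $y+ma_j\in S$ for all large $m$. If $y+ma_j\in S$
and $m\geq e$, then $y+(m-1)a_j\in S$ by Theorem \ref{thm bs}. By descending
induction, $y+(e-1)a_j\in S$.
\end{proof}

\section{The exponents in a minimal generator}
\label{sec gen}

For $b\in S$, let $\Gamma_b$ be the graph whose vertices are the $u\in\NN^n$
with $Au=b$, two of them being adjacent if their supports meet. Since $I$ is
prime and contains no variable, $x^u-x^v\in\mm I$ whenever $u$ and $v$ are
adjacent. So if $x^u-x^v$ is a minimal generator of $I$, then $u$ and $v$ lie
in different connected components of $\Gamma_{Au}$. As $I$ is generated by
binomials, $\Gamma_b$ is disconnected whenever $I$ has a minimal generator of
multidegree $b$.

We say that a component of $\Gamma_b$ \emph{involves} $a_i$ if $u_i>0$ for one
of its members $u$. Each $a_i$ is involved in at most one component.

We can now prove our main result.

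\begin{thm}\label{thm main}
Suppose that $I$ has a minimal generator of multidegree $b$. If $t$ is a real
number with $b-ta_j\in C$, then $t\leq e_j$. In particular, every minimal
binomial generator $x^u-x^v$ of $I$ satisfies
\[
u_j,\ v_j\leq e_j\leq e\qquad\text{for }j=1,\ldots,n.
\]
\end{thm}

\begin{proof}
Assume that $t>e_j$. Since $\Gamma_b$ is disconnected, it has a component $K$
that does not involve $a_j$. Take $u\in K$. As in the proof of Theorem
\ref{thm bs}, the conditions $u_j=0$ and $Au-ta_j\in C$ with $t>0$ force
$e_j>0$.

Take $u'$ and $u''$ as in Proposition \ref{prop insert}. Then
\[
|u'|\leq e<te/e_j\leq|u|,
\]
so $u-u'\neq0$. Therefore $u-u'+u''$ is adjacent to $u$ in $\Gamma_b$, and it
belongs to $K$. Its $j$-th entry is positive, which contradicts the choice of
$K$.

The last assertion follows because $b-u_ja_j$ and $b-v_ja_j$ lie in $C$.
\end{proof}

\begin{remark}
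Let $n=d+1$. By Cramer's rule, the integral relations among the $a_i$ are the
multiples of a vector $(\pm e_1,\ldots,\pm e_n)$. This vector is primitive
because the $a_i$ generate $\ZZ^d$. So $x_j$ occurs in the generator of $I$
with exponent exactly $e_j$, and the bound of Theorem \ref{thm main} is
attained for all $j$ at once.
\end{remark}

The theorem gives the conjectured bound on the total degree whenever the
multidegree is proportional to one of the points.

\begin{cor}\label{cor power}
If $I$ has a minimal generator whose multidegree $b$ is a multiple of some
$a_j$, then $\deg b\leq e_j$. This applies in particular to every minimal
binomial generator one of whose terms is a power of a variable.
\end{cor}

\begin{proof}
Take $t=\deg b$ in Theorem \ref{thm main}.
\end{proof}

We close with a second case, in which the multidegree is arbitrary.

\begin{thm}\label{thm vertex}
Suppose that $I$ has a minimal generator of multidegree $b$, and that some
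component $K$ of $\Gamma_b$ involves at most one vertex of $P$. Then
$\deg b\leq e$.
\end{thm}

\begin{proof}
Put $D=\deg b$ and assume that $D>e$. Choose a vertex $a_l$ of $P$ such that
$K$ involves no other vertex, and let $H$ be the sum of the $h_F$ over the
facets $F$ containing $a_l$. Take a member $v$ of another component of
$\Gamma_b$. Since $\sum v_iH(a_i)=H(b)$ and $|v|=D$, there is an index $j$
with
\[
v_j>0,\qquad H(a_j)\leq H(b)/D.
\]
The component $K$ does not involve $a_j$.

Put $w_j=-1$. For $i\neq j$, put $w_i=0$ if $a_i$ is a vertex of $P$, and
$w_i=1$ otherwise. For $\sigma\in T_j$, we again have
$\varphi_\sigma=-h_{F(\sigma)}/h_{F(\sigma)}(a_j)$. So $w$ is compatible with
$T_j$, and $J_\sigma$ consists of the indices $i\neq j$ such that $a_i$ is not
a vertex of $P$ or $a_i\notin F(\sigma)$.

Choose $u\in K$ with $w\cdot u$ minimal. We verify \eqref{eq hall} for a
non-empty $U\subseteq T_j$. Every index $i\neq l$ in the support of $u$
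belongs to every $J_\sigma$. If $u_l=0$ or $l\in J(U)$, the left-hand side of
\eqref{eq hall} is therefore $D$, which exceeds $e$.

In the remaining case the left-hand side is $D-u_l$. Moreover $l\neq j$, so
$l\notin J(U)$ means that $a_l\in F(\sigma)$ for every $\sigma\in U$. Using
\eqref{eq slots}, the equality $H(a_l)=0$ and Lemma \ref{lem caps}, we get
\[
\sum_{\sigma\in U}\Vol\sigma\leq H(a_j)\leq\frac{H(Au)}{D}
\leq\frac{(D-u_l)e}{D}\leq D-u_l .
\]
Thus \eqref{eq hall} holds in all cases.

By Fact \ref{fact hall} and Lemma \ref{lem walk}, there are $u'\leq u$ and
$u''$ with $|u'|\leq e<D$, $Au'=Au''$ and $w\cdot u''<w\cdot u'$. Then
$u-u'+u''$ is adjacent to $u$, so it belongs to $K$. It has smaller weight
than $u$, a contradiction.
\end{proof}

\begin{remark}
By Theorem \ref{thm vertex}, a counterexample to Sturmfels' conjecture would
have a multidegree $b$ such that every component of $\Gamma_b$ involves at
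least two vertices of $P$. In that situation \eqref{eq hall} can fail on a
different face of $P$ for each choice of $j$, and the present argument does
not decide the question.
\end{remark}

\begin{thebibliography}{GGG}

\bibitem[BG]{bg}
W. Bruns and J. Gubeladze, \emph{Polytopes, Rings, and K-Theory}, Springer,
2009.

\bibitem[Bro]{bro}
W. D. Brownawell, A pure power product version of the Hilbert
Nullstellensatz, Michigan Math. J. \textbf{45} (1998), 581--597.

\bibitem[CH]{ch}
G. Caviglia and K. Hilmer, Bounds for regularity of toric varieties in terms
of multiplicity, arXiv:2610.03368.

\bibitem[EG]{eg}
D. Eisenbud and S. Goto, Linear free resolutions and minimal multiplicity,
J. Algebra \textbf{88} (1984), 89--133.

\bibitem[GGG]{ggg}
I. Garc\'{\i}a-Marco, P. Gimenez and M. Gonz\'alez-S\'anchez,
Castelnuovo-Mumford regularity of toric varieties with at most one singular
point, arXiv:2603.18162.

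\bibitem[GLP]{glp}
L. Gruson, R. Lazarsfeld and C. Peskine, On a theorem of Castelnuovo, and the
equations defining space curves, Invent. Math. \textbf{72} (1983), 491--506.

\bibitem[Gom]{gom}
R. E. Gomory, On the relation between integer and noninteger solutions to
linear programs, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 260--265.

\bibitem[HH]{hh}
J. Herzog and T. Hibi, Castelnuovo-Mumford regularity of simplicial semigroup
rings with isolated singularity, Proc. Amer. Math. Soc. \textbf{131} (2003),
2641--2647.

\bibitem[HS]{hs}
L. T. Hoa and J. St\"uckrad, Castelnuovo-Mumford regularity of simplicial
toric rings, J. Algebra \textbf{259} (2003), 127--146.

\bibitem[Hun]{hun}
C. Huneke, Uniform bounds in Noetherian rings, Invent. Math. \textbf{107}
(1992), 203--223.

\bibitem[KSZ]{ksz}
M. M. Kapranov, B. Sturmfels and A. V. Zelevinsky, Chow polytopes and general
resultants, Duke Math. J. \textbf{67} (1992), 189--218.

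\bibitem[MP]{mp}
J. McCullough and I. Peeva, Counterexamples to the Eisenbud-Goto regularity
conjecture, J. Amer. Math. Soc. \textbf{31} (2018), 473--496.

\bibitem[PS]{ps}
I. Peeva and B. Sturmfels, Syzygies of codimension 2 lattice ideals, Math. Z.
\textbf{229} (1998), 163--194.

\bibitem[St1]{stu}
B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, Univ. Lecture Ser.
8, Amer. Math. Soc., 1996.

\bibitem[St2]{stu2}
B. Sturmfels, Equations defining toric varieties, in \emph{Algebraic Geometry,
Santa Cruz 1995}, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997,
437--449.

\end{thebibliography}
\end{document}
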